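# A short proof of the product formula for TASEP with a moving wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Gernholt proved that a tagged particle in TASEP, slowed by a deterministic wall near several macroscopic times, has a limit law that is a product of variational Airy₂ distributions. We give a short proof. Its only probability estimate is an upper tail bound for last passage times, derived in a few lines from Burke's theorem. This bound removes the non-critical times. It also confines the optimal paths for different critical times to disjoint cones, which gives the independence.

## 1. The theorem

Consider rate one TASEP started from $x^f_b(0)=1-b$, $b\ge1$. The wall is a non-decreasing function $f=f_T:[0,\infty)\to[0,\infty)$. A jump to site $a$ at time $u$ is suppressed if $a>f(u)$.

Fix $0<\alpha<\alpha_0<\dots<\alpha_k<1$ and $\xi\in(-\alpha,1-2\sqrt\alpha)$. Put
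$$n=\lfloor\alpha T\rfloor,\qquad J(t)=\big(\sqrt t-\sqrt{\alpha T}\big)_+^2,\qquad z_i=1-\sqrt{\alpha/\alpha_i},$$
$$c_1^i=\Big(\frac{\alpha_iz_i^2}{1-z_i}\Big)^{1/3},\qquad c_2^i=2\Big(\frac{\alpha_i^2z_i}{(1-z_i)^2}\Big)^{1/3},\qquad t_i(\tau)=\alpha_iT-c_2^i\tau T^{2/3}.$$
Let $\mu^i(\tau,T)=(\alpha_iz_i^2-\alpha)T-z_ic_2^i\tau T^{2/3}$, and define $g^i_T$ by
$$f(T-t_i(\tau))=\xi T-\mu^i(\tau,T)-c_1^i\big(\tau^2-g_T^i(\tau)\big)T^{1/3}.$$
Here $c_1^i,c_2^i,\mu^i$ are the quantities $\tilde c_1^i,\tilde c_2^i,\tilde\mu^i$ of [FG], rewritten in terms of $z_i$. The function $Tf_0(1-t/T)$ of [FG] equals $(\xi+\alpha)T-J(t)$.

**Theorem.** *Suppose that for some $\varepsilon\in(0,\alpha_0-\alpha)$, $K>0$ and $M\in\mathbb R$, and for all large $T$:*

* **(a)** *$f(T-t)\ge(\xi+\alpha)T-J(t)+KT$ whenever $t\in[0,T]$ and $\min_i|t-\alpha_iT|>\varepsilon T$;*
* **(b)** *$g_T^i(\tau)\ge\tau^2/2-M$ whenever $|t_i(\tau)-\alpha_iT|\le\varepsilon T$ and $t_i(\tau)\le T$.*

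*Suppose also that:*

* **(c)** *each $g_T^i$ converges uniformly on compact sets to a locally bounded function $g_i$.*

*Let $\mathcal A$ be the Airy₂ process. Then for every $S\in\mathbb R$,*
$$\lim_{T\to\infty}\mathbb P\big(x_n^f(T)\ge\xi T-ST^{1/3}\big)=\prod_{i=0}^k\mathbb P\Big(\sup_{\tau\in\mathbb R}\{\mathcal A(\tau)-g_i(\tau)\}\le S/c_1^i\Big).$$

The main result of [FG], Theorem 2.5, is the case $k=1$ with $f$ càdlàg and $g_i$ càdlàg and piecewise continuous. General $k$ is their Remark 2.6. Section 5 covers the other variants they state for the critical windows.

### Previous work

Borodin, Bufetov and Ferrari [BBF] introduced the model and proved the case $k=0$. For several windows, the only proof I know is that of [FG]. It has three parts:

1. A finite-time identity, taken from [BBF], where it is proved by colour–position symmetry.
2. Removal of the non-critical times, by four lemmas of [BBF] and a comparison with stationary TASEP.
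3. Asymptotic independence. This uses backwards paths, a new clock coupling, a mid-time estimate, a dyadic iteration, particle–hole duality and functional slow decorrelation.

Gernholt's extension to other initial conditions [G] builds on these arguments. A recent preprint [FG2], of which I have seen only the abstract and a short excerpt, studies a half-space analogue through last passage percolation (LPP).

### What is new

The contribution is the proof. Part 1 becomes a rotation of a rectangle (Lemma 1). Parts 2 and 3 both follow from one estimate (Lemma 2), which is proved here.

The estimate compares last passage times with *linear* functions, the tangent planes of the limit shape. Each critical time has its own tangent plane, and we assign to it the cone in which that plane is lowest. Linearity then bounds, in one line, the weight of every path that leaves its cone. No lower tail bound, transversal fluctuation theorem, comparison of increments or multiscale argument is needed.

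The proof also shows that the $g_i$ need no regularity, and that a separation $\gg T^{2/3}\sqrt{\log T}$ between critical times suffices. Remark 2.4 of [FG] asks for $T^{2/3+\sigma}$.

### Borrowed ideas

The TASEP–LPP correspondence and the rotation are standard; see [J1, CLW]. A wall is viewed as a deterministic row of weights in [FG2]. Lemma 2 is a maximal version of the bound that Emrah, Janjigian and Seppäläinen [EJS] derive from Rains' identity, and its proof is a variation on theirs. Other maximal inequalities for LPP are in [BSS, DV].

Cutting off a short piece of a path to gain independence is the strategy of Ferrari and Nejjar [FN, N]. Step 4(i) is a scalar form of the slow decorrelation argument of [BC, CFP]. Excluding wandering paths by a union bound is classical; see [J2].

## 2. Three quoted facts

Let $\omega_v$, $v\in\mathbb Z_{\ge1}^2$, be i.i.d. exponential variables of rate one. For $u\le v$, let $L(u\to v)$ be the largest weight of an up-right path from $u$ to $v$, endpoints included. Write $\mathbf 1=(1,1)$ and $L(v)=L(\mathbf 1\to v)$, and set $L(a,b)=0$ for $a\le0$. Then $L(a,b)$ is non-decreasing in $a$.

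For $z\in(0,1)$ put
$$\ell_z(a,b)=\frac az+\frac b{1-z},\qquad e_z=\big(z^2,(1-z)^2\big).$$
Direct calculation gives
$$\ell_w(e_z)=1+\frac{(z-w)^2}{w(1-w)}.\tag{1}$$

We quote three standard facts. None of them involves a wall, a tail estimate, or more than one direction.

**Burke property** [BCS, §4]. Let $w\in(0,1)$. Add independent exponential weights of rate $w$ at $(a,0)$ and of rate $1-w$ at $(0,b)$, for $a,b\ge1$, and weight $0$ at the origin. Let $L^*$ be the last passage time from the origin. For each fixed $b$, the increments $L^*(a,b)-L^*(a-1,b)$, $a\ge1$, are i.i.d. exponential of rate $w$.

**Airy limit** [DNV, Theorem 1.1 and Corollary 1.4]. Let $s\to\infty$, let $z$ stay in a compact subset of $(0,1)$, and let $(a,b)=se_z+O(1)$ be a lattice point. Put $\chi=(s/(z(1-z)))^{1/3}$ and $\sigma=2z^2\chi^2$. Then
$$\chi^{-1}(L-\ell_z)\big(a+\lfloor\sigma u\rfloor,b\big)\ \Longrightarrow\ \mathcal A(u)-u^2\tag{2}$$
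in law, uniformly on compact sets of $u$. The process $\mathcal A$ is continuous, and $\mathcal A(-\,\cdot)$ has the same law as $\mathcal A$.

In [DNV], the parameters correspond to $(a,b)=se_z$ exactly. The $O(1)$ error changes the centring by $O(1)$ and the scales by factors $1+o(1)$, so it does not affect the limit.

**Brownian Gibbs property** [CH, Theorem 3.1]. We use only the following consequence. Given $\mathcal A(\pm R)$, the law of $\mathcal A(u)-u^2$ on $[-R,R]$ is absolutely continuous with respect to that of a Brownian bridge of variance $2$ with the same endpoints.

## 3. Three lemmas

The first lemma is [BBF, Proposition 3.1] in LPP form. For an integer $m\ge1$, define
$$j(t)=m-\lfloor f(T-t)\rfloor\quad(0\le t<T),\qquad j(T)=m,\qquad p_t=(j(t),n).$$

**Lemma 1.** $\ \mathbb P\big(x^f_n(T)\ge m-n+1\big)=\mathbb P\big(L(p_t)\le t\text{ for all }t\in[0,T]\big)$.

*Proof.* The value $f(0)$ affects neither side, so take $f(0)=0$. Let $G(a,b)$ be the time of the $a$-th jump of particle $b$. The left side is $\mathbb P(G(m,n)\le T)$.

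The wall opens site $a$ at time $G(a,0):=\sup\{u\ge0:f(u)<a\}$. Each jump occurs an independent exponential time after it becomes possible. So, with $G(0,b)=0$,
$$G(a,b)=\max\{G(a-1,b),G(a,b-1)\}+\omega_{(a,b)}.$$
Iterating gives
$$G(m,n)=\max_{1\le a\le m}\big\{G(a,0)+L((a,1)\to(m,n))\big\}.$$
Rotate the weights in $[1,m]\times[1,n]$ by $180^\circ$. Then $G(m,n)$ has the law of
$$\max_{1\le a\le m}\big\{G(a,0)+L(m+1-a,n)\big\}=\sup_{u\ge0:\,f(u)<m}\big\{u+L(m-\lfloor f(u)\rfloor,n)\big\}.$$
The equality holds because, for given $u$, the best $a>f(u)$ is $\lfloor f(u)\rfloor+1$.

If $f(T)<m$, both sides of the lemma vanish: take $u=T$ and $t=0$. Otherwise only $u<T$ occurs in the supremum, and we substitute $t=T-u$. ∎

**Lemma 2.** *Let $z$ lie in a fixed compact subset of $(0,1)$. There is a constant $C$ such that for all large $T$, all integers $1\le b\le T$, all integer intervals $I\subset[1,T]$ with $|I|\le2T^{2/3}$, and all $y\in\mathbb R$,*
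$$\mathbb P\Big(\max_{a\in I}(L-\ell_z)(a,b)\ge yT^{1/3}\Big)\le Ce^{-y}.$$

*Proof.* Let $\theta=T^{-1/3}$ and use the Burke property with $w=z+\theta/2$. The variable $V=L^*(0,b)$ is a sum of boundary weights, so it is independent of $L$. The process $R_a=L^*(a,b)-V$ is a random walk with exponential steps of rate $w$. Since $L\le L^*$,
$$L(a,b)-V\le R_a\qquad\text{for all }a\ge1.$$

For $a,b\le T=\theta^{-3}$,
$$\log\mathbb Ee^{\theta R_a}-\log\mathbb Ee^{-\theta V}=a\log\frac{z+\theta/2}{z-\theta/2}+b\log\frac{1-z+\theta/2}{1-z-\theta/2}=\theta\ell_z(a,b)+O(1),$$
because the two logarithms in the middle are odd functions of $\theta$. Therefore
$$\frac{e^{-\theta V}}{\mathbb Ee^{-\theta V}}\;e^{\theta(L-\ell_z)(a,b)}\le CN_a,\qquad\text{where }N_a=\frac{e^{\theta R_a}}{\mathbb Ee^{\theta R_a}}.$$

The martingale $N_a$ is a product of i.i.d. factors with mean $1$ and second moment $1+\theta^2/(w(w-2\theta))$. Take the maximum over $I$ and then expectations. By independence and Doob's $L^2$ inequality,
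$$\mathbb E\max_{a\in I}e^{\theta(L-\ell_z)(a,b)}\le C\,\mathbb E\max_{a\in I}N_a=C\,\mathbb E\max_{0\le a<|I|}N_a\le2C\big(1+O(\theta^2)\big)^{|I|/2}=O(1).$$
Markov's inequality finishes the proof. ∎

The last lemma lets us treat every value of $S$. For continuous $g$ on an interval, see also [CLW].

**Lemma 3.** *If $H\subset[-\varkappa,\varkappa]$ is non-empty and $g$ is bounded on $H$, then the law of $\sup_H(\mathcal A-g)$ has no atoms.*

*Proof.* By the Gibbs property, it suffices to treat $\sup_H(B-\varphi)$, where $\varphi$ is bounded and $B$ is a Brownian bridge from $0$ to $0$ on $[-\varkappa-1,\varkappa+1]$.

Let $U=(B(-\varkappa)+B(\varkappa))/2$. The covariance of $B(\tau)$ and $U$ is affine and even in $\tau\in[-\varkappa,\varkappa]$. It is therefore constant, and equal to $\operatorname{Var}U$. Hence $B-U$ on this interval is independent of $U$. So
$$\sup_H(B-\varphi)=U+\sup_H(B-U-\varphi)$$
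is the sum of a non-degenerate Gaussian variable and an independent variable. ∎

## 4. Proof of the theorem

Take $m=\lceil\xi T-ST^{1/3}\rceil+n-1$, which is positive for large $T$. By Lemma 1, we need the limit of
$$P_T=\mathbb P\big(L(p_t)\le t\text{ for all }t\in[0,T]\big).$$
For $t<T$ we have $j(t)=(\xi+\alpha)T-ST^{1/3}-f(T-t)+O(1)$. For $t=t_i(\tau)<T$ this reads
$$j(t)=\alpha_iz_i^2T+z_i(t-\alpha_iT)+c_1^i\big(\tau^2-g_T^i(\tau)-S/c_1^i\big)T^{1/3}+O(1).\tag{3}$$

Define the windows $W_i=\{t_i(\tau):|\tau|\le\varkappa\}$. Throughout, $T$ is large. In Steps 1 and 2, the constants $c,C>0$ depend on neither $T$ nor $\varkappa$.

### Step 1. The hypotheses give a quadratic gap

Let $d(t)=T^{-2/3}\min_i|t-\alpha_iT|$, so that $d(t)\le T^{1/3}$. We claim that
$$J(t)-j(t)\ge\big(c\,d(t)^2-C\big)T^{1/3}\qquad\text{for all }t\in[0,T].\tag{4}$$

At $t=T$, the left side is $(1-2\sqrt\alpha-\xi)T+O(T^{1/3})$, so (4) holds. If $t<T$ and $\min_i|t-\alpha_iT|>\varepsilon T$, then (4) follows from (a).

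In the remaining case $t=t_i(\tau)$ is within $\varepsilon T$ of $\alpha_iT$, so $\alpha T<t<2\alpha_iT$. Using $(1-z_i)(c_2^i)^2=4\alpha_ic_1^i$ and $(1+\sqrt2)^2<6$, we get
$$\begin{aligned}J(t)-\alpha_iz_i^2T-z_i(t-\alpha_iT)&=(1-z_i)\big(\sqrt t-\sqrt{\alpha_iT}\big)^2\\&=\frac{4c_1^i\tau^2T^{1/3}}{\big(1+\sqrt{t/(\alpha_iT)}\big)^2}\ \ge\ \tfrac23c_1^i\tau^2T^{1/3}.\end{aligned}\tag{5}$$
By (3) and (b), $J(t)-j(t)\ge(c_1^i\tau^2/6-C)T^{1/3}$. Since $d(t)\le c_2^i|\tau|$, this proves (4).

### Step 2. Times outside the windows

Let $\delta>0$ be small. For $t\le(\alpha+\delta)T$ we have $J(t)\le\delta T$ and $d(t)^2T^{1/3}\ge(\alpha_0-\alpha-\delta)^2T$. By (4), we can fix $\delta$ so that $j(t)\le0$ at all these times. They impose no constraint.

Now let $Q\subset[(\alpha+\delta)T,T]$ have diameter at most $T^{2/3}$, and suppose that $J-j\ge yT^{1/3}$ on $Q$ for some $y\ge0$. We claim that
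$$\mathbb P\big(L(p_t)>t\text{ for some }t\in Q\big)\le Ce^{-y}.\tag{6}$$

Put $z(t)=1-\sqrt{\alpha T/t}$, so that $(J(t),\alpha T)=te_{z(t)}$. On $Q$, the function $z(t)$ stays in a fixed compact subset of $(0,1)$ and varies by $O(T^{-1/3})$. Let $z$ be one of its values. By (1), $\ell_z(J(t),n)\le t+CT^{1/3}$ on $Q$. Hence $a(t)=\lfloor J(t)-yT^{1/3}\rfloor$ satisfies
$$j(t)\le a(t)\le T,\qquad \ell_z(a(t),n)\le t-(y-C)T^{1/3}.$$
So $L(p_t)>t$ forces $a(t)\ge1$ and $(L-\ell_z)(a(t),n)>(y-C)T^{1/3}$. Since $J$ is $1$-Lipschitz, the values $a(t)$ lie in an interval of at most $2T^{2/3}$ integers. Lemma 2 gives (6).

For each integer $\nu$, the set $\{t:\nu\le d(t)<\nu+1\}$ is a union of at most $2(k+1)$ sets of diameter at most $T^{2/3}$. Outside the windows, $d(t)\ge\varkappa\min_ic_2^i$. By (4) and (6), for all large $\varkappa$,
$$\mathbb P\Big(L(p_t)>t\text{ for some }t\in[0,T]\setminus\bigcup_iW_i\Big)\le C\sum_{\nu\ge c\varkappa}e^{-c\nu^2}.\tag{7}$$

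### Step 3. One window

Fix $\varkappa$. Write $\ell_i=\ell_{z_i}$ and $\chi_i=c_1^iT^{1/3}/z_i$. By (3), (c) and $n=\alpha_i(1-z_i)^2T+O(1)$,
$$\chi_i^{-1}\big(\ell_i(p_t)-t\big)=\tau^2-g_i(\tau)-S/c_1^i+o(1)\tag{8}$$
uniformly over $t=t_i(\tau)\in W_i$.

Let $r=T^{1/2}$ and $q_i=\lfloor re_{z_i}\rfloor$, rounding each coordinate. Define
$$X_i=\chi_i^{-1}\sup_{t\in W_i}\{L(p_t)-t\},\qquad Y_i=\chi_i^{-1}\sup_{t\in W_i}\{\ell_i(q_i)+L(q_i+\mathbf 1\to p_t)-t\}.$$
The constraint in $W_i$ is the event $\{X_i\le0\}$. We claim that
$$X_i\Rightarrow Z_i\quad\text{and}\quad Y_i\Rightarrow Z_i,\qquad\text{where }Z_i=\sup_{|\tau|\le\varkappa}\{\mathcal A(\tau)-g_i(\tau)\}-S/c_1^i.\tag{9}$$

By translation invariance and linearity of $\ell_i$, the variable $Y_i$ has the law of
$$\chi_i^{-1}\sup_{t\in W_i}\big\{(L-\ell_i)(p_t-q_i)+\ell_i(p_t)-t\big\}.$$
Apply (2) with $z=z_i$, $s=\alpha_iT-r$ and $(a,b)=(\lfloor\alpha_iz_i^2T\rfloor,n)-q_i$. Since $r=o(T)$, we have $\chi\sim\chi_i$ and $\sigma\sim z_ic_2^iT^{2/3}$. By (3),
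$$p_t-q_i=\big(a+\sigma(-\tau+o(1)),\,b\big)$$
uniformly on $W_i$.

The limit in (2) is continuous, so $\chi_i^{-1}(L-\ell_i)(p_t-q_i)\Rightarrow\mathcal A(-\tau)-\tau^2$ uniformly on $|\tau|\le\varkappa$. Add (8), take the supremum and use the symmetry of $\mathcal A$. This proves (9) for $Y_i$. The same argument with $r=0$ proves it for $X_i$.

### Step 4. Independence

**(i) We may replace $X_i$ by $Y_i$.** Concatenating paths gives $L(p_t)\ge L(q_i)+L(q_i+\mathbf 1\to p_t)$. Thus
$$X_i\ge Y_i+\eta_i,\qquad\text{where }\eta_i=\chi_i^{-1}(L-\ell_i)(q_i).$$
By (2) with $s=r$ and $u=0$, the variables $r^{-1/3}(L-\ell_i)(q_i)$ are tight. So $\eta_i\to0$ in probability. By Lemma 3, $Z_i$ has no atoms, and (9) gives
$$\mathbb P(X_i\le0<Y_i)\le\mathbb P(0<Y_i\le-\eta_i)\to0.$$
Moreover, $\mathbb P(X_i\le0)$ and $\mathbb P(Y_i\le0)$ both tend to $\mathbb P(Z_i\le0)$. Hence the symmetric difference of $\{X_i\le0\}$ and $\{Y_i\le0\}$ has probability $o(1)$.

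**(ii) The $Y_i$ use disjoint sets of weights.** The cones
$$\mathcal C_i=\{v:\ \ell_i(v)<\ell_h(v)\text{ for all }h\ne i\}$$
are deterministic and pairwise disjoint. Define $Y_i^\circ$ like $Y_i$, but using only paths contained in $\mathcal C_i$, with $\max\emptyset=-\infty$. The variables $Y_0^\circ,\dots,Y_k^\circ$ are independent.

Apply Lemma 2 with $|I|=1$, and take a union bound over at most $T^4$ pairs of points. With probability $1-O(1/T)$,
$$L(u\to v)\le\ell_h(v-u)+5T^{1/3}\log T\qquad\text{for all }h\text{ and all }u\le v\text{ in }[1,T]^2.\tag{10}$$

Assume (10), and let $t\in W_i$. Suppose that a path from $q_i+\mathbf 1$ to $p_t$ visits a point $v\notin\mathcal C_i$. Then $\ell_h(v)\le\ell_i(v)$ for some $h\ne i$. Split the path at $v$. Its weight is at most
$$\ell_h(v-q_i)+\ell_i(p_t-v)+10T^{1/3}\log T\ \le\ \ell_i(p_t)-\ell_h(q_i)+10T^{1/3}\log T.$$
By (1), $\ell_h(q_i)-\ell_i(q_i)\ge4r(z_i-z_h)^2-O(1)$. By (8), $\ell_i(p_t)-t=O(T^{1/3})$. So the value that this path gives in the supremum defining $Y_i$ is at most
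$$\chi_i^{-1}\Big(11\,T^{1/3}\log T-4r\min_{h\ne i}(z_i-z_h)^2\Big).\tag{11}$$
This deterministic bound tends to $-\infty$, while $Y_i$ is tight by (9). Therefore $\mathbb P(Y_i\ne Y_i^\circ)\to0$.

### Conclusion

By Step 4,
$$\mathbb P(X_i\le0\text{ for all }i)=\prod_i\mathbb P(Y_i^\circ\le0)+o(1)=\prod_i\mathbb P(Z_i\le0)+o(1).$$
Together with (7), this gives
$$\limsup_{T\to\infty}\Big|P_T-\prod_{i=0}^k\mathbb P\Big(\sup_{|\tau|\le\varkappa}\{\mathcal A(\tau)-g_i(\tau)\}\le S/c_1^i\Big)\Big|\le C\sum_{\nu\ge c\varkappa}e^{-c\nu^2}.$$
Let $\varkappa\to\infty$. The right side tends to $0$, and the events in the product decrease to those in the theorem. ∎

## 5. Variants

**Nearby critical times** (compare [FG, Remark 2.4]). Let the $\alpha_i$ depend on $T$ and converge to limits in $(\alpha,1)$, which may coincide. Put $\Delta=\min_{h\ne i}|\alpha_i-\alpha_h|$, and suppose that
$$\lambda:=\Delta^2T^{2/3}/\log T\to\infty.$$
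Keep (c). Since the $\varepsilon T$-neighbourhoods may now overlap, replace (a) and (b) by
$$f(T-t)\ge(\xi+\alpha)T-J(t)+\big(c\,d(t)^2-C\big)T^{1/3}\qquad(0\le t\le T).$$
Then the theorem holds with each $c_1^i$ replaced by its limit.

Indeed, (4) is now immediate. Steps 2 and 3 are unchanged, because Lemma 2 and (2) allow $z$ to vary. The scale $r$ needs only to satisfy $r\to\infty$ and $r=o(T)$, and to make (11) tend to $-\infty$. Since $|z_i-z_h|\ge c\Delta$, the choice $r=T/\sqrt\lambda$ works.

**Removing the wall on part of a window** ([FG, Remark 2.6]). Allow $f$ to take the value $+\infty$. Suppose that (c) holds outside a set $I_i$, and that $g_T^i\to+\infty$ uniformly on bounded subsets of $I_i$. Then the theorem holds with the $i$-th supremum taken over $\mathbb R\setminus I_i$.

Indeed, by (3) and (5), the bound (6) applies with $y\to\infty$ to the times in $W_i$ with $\tau\in I_i$. Steps 3 and 4 then apply with $\tau$ restricted to $H=[-\varkappa,\varkappa]\setminus I_i$. A window with $H$ empty is omitted.

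**A critical time at $T$.** Let $\alpha_k=1$, $\xi=1-2\sqrt\alpha$ and $f(0)=0$, as in [G], and require (c) for $i=k$ only on $\tau\ge0$. Then (3) also holds at $t=T$, so (4) at that time follows from (b). The rest of the proof applies with $W_k$ restricted to $0\le\tau\le\varkappa$, and the last supremum in the theorem is over $\tau\ge0$.

## References

- [BBF] A. Borodin, A. Bufetov, P. L. Ferrari, *TASEP with a moving wall*, Ann. Inst. H. Poincaré Probab. Statist. 60 (2024), 692–720.
- [BC] G. Ben Arous, I. Corwin, *Current fluctuations for TASEP: a proof of the Prähofer–Spohn conjecture*, Ann. Probab. 39 (2011), 104–138.
- [BCS] M. Balázs, E. Cator, T. Seppäläinen, *Cube root fluctuations for the corner growth model associated to the exclusion process*, Electron. J. Probab. 11 (2006), 1094–1132.
- [BSS] R. Basu, V. Sidoravicius, A. Sly, *Last passage percolation with a defect line and the solution of the slow bond problem*, arXiv:1408.3464.
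- [CFP] I. Corwin, P. L. Ferrari, S. Péché, *Universality of slow decorrelation in KPZ growth*, Ann. Inst. H. Poincaré Probab. Statist. 48 (2012), 134–150.
- [CH] I. Corwin, A. Hammond, *Brownian Gibbs property for Airy line ensembles*, Invent. Math. 195 (2014), 441–508.
- [CLW] I. Corwin, Z. Liu, D. Wang, *Fluctuations of TASEP and LPP with general initial data*, Ann. Appl. Probab. 26 (2016), 2030–2082.
- [DNV] D. Dauvergne, M. Nica, B. Virág, *Uniform convergence to the Airy line ensemble*, Ann. Inst. H. Poincaré Probab. Statist. 59 (2023); arXiv:1907.10160.
- [DV] D. Dauvergne, B. Virág, *The scaling limit of the longest increasing subsequence*, arXiv:2104.08210.
- [EJS] E. Emrah, C. Janjigian, T. Seppäläinen, *Right-tail moderate deviations in the exponential last-passage percolation*, arXiv:2004.04285.
- [FG] P. L. Ferrari, S. Gernholt, *Tagged particle fluctuations for TASEP with dynamics restricted by a moving wall*, arXiv:2403.05366.
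- [FG2] P. L. Ferrari, S. Gernholt, *Half-space last passage percolation with inhomogeneous first row*, arXiv:2610.21413.
- [FN] P. L. Ferrari, P. Nejjar, *Anomalous shock fluctuations in TASEP and last passage percolation models*, Probab. Theory Relat. Fields 161 (2015), 61–109.
- [G] S. Gernholt, *TASEP with a general initial condition and a deterministically moving wall*, arXiv:2412.03370.
- [J1] K. Johansson, *Shape fluctuations and random matrices*, Comm. Math. Phys. 209 (2000), 437–476.
- [J2] K. Johansson, *Transversal fluctuations for increasing subsequences on the plane*, Probab. Theory Relat. Fields 116 (2000), 445–456.
- [N] P. Nejjar, *Transition to shocks in TASEP and decoupling of last passage times*, ALEA Lat. Am. J. Probab. Math. Stat. 15 (2018), 1311–1334.
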